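\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the second order expansion\\ of McKean-Vlasov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Taylor expansions with exponentially decaying remainders
that Arnaudon and Del Moral obtained for the distribution semigroup of a McKean-Vlasov
diffusion. The difference of two flows solves a quadratic equation. We substitute this
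equation into itself and control every resulting term with one estimate for a product of
operators. Nothing is differentiated with respect to a measure.

The same argument gives expansions of every order. It needs fewer moments, bounds the
remainders by the Wasserstein distance of order one instead of two, and reaches the
endpoint of the known range of decay rates.
\end{abstract}

\section{Introduction}

\subsection{Description of the models}

For $m\geq 1$, let $P_m(\RR^d)$ be the set of probability measures on $\RR^d$ with a
finite moment of order $m$, and let $\WW_m$ be the Wasserstein distance of that order.
We consider a drift $b_t(x,y)\in\RR^d$ that is Borel in $t\geq0$ and smooth in
$(x,y)\in\RR^{2d}$. Each of its space derivatives of order at least one is bounded
uniformly in $(t,x,y)$, and $t\mapsto b_t(0,0)$ is locally bounded. Given a Brownian
motion $W$ and $\mu\in P_1(\RR^d)$, the McKean-Vlasov flow started at time $s$ solves
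\begin{equation}\label{model}
dX^\mu_{s,t}(x)=b_t\big(X^\mu_{s,t}(x),\phi_{s,t}(\mu)\big)\,dt+dW_t,
\qquad X^\mu_{s,s}(x)=x .
\end{equation}
Here $b_t(x,\eta):=\int\eta(dy)\,b_t(x,y)$, and $\phi_{s,t}(\mu)$ is the law of
$X^\mu_{s,t}(Y)$ for a variable $Y$ with law $\mu$ independent of $W$. Since $b$ is
Lipschitz, Picard iteration in $L^1$ gives existence and uniqueness. Uniqueness gives the
semigroup property $\phi_{s,t}=\phi_{u,t}\circ\phi_{s,u}$ for $s\leq u\leq t$.

The first and second derivatives of $\mu\mapsto\phi_{s,t}(\mu)$ govern the fluctuations
and the bias of the particle approximations of (\ref{model}). When these derivatives
decay in time, the error estimates are uniform in time. Arnaudon and Del Moral~\cite{AD}
proved such a decay, in the form of a second order Taylor expansion with an exponentially
small remainder. The purpose of this article is to give a short and self-contained proof
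of their theorem.

Section~\ref{sec-theorems} contains the statements and a discussion of earlier work.
Section~\ref{sec-prelim} recalls two classical facts about diffusion flows, whose proofs
are in the appendix. The first order operators are built in Section~\ref{sec-tangent},
and the Taylor expansions are proved in Section~\ref{sec-taylor}.

\subsection{Statement of some main results}

Let $\kappa$ be the supremum over $(t,x,y)$ of the spectral norm of $\nabla_yb_t(x,y)$.
The expansions hold with no further assumption. The decay estimates use the following
condition.

\medskip
\noindent{\em $(H)$: There is $\lambda_1>\kappa$ such that
$\xi\cdot\nabla_xb_t(x,y)\,\xi\leq-\lambda_1|\xi|^2$ for all $t,x,y$ and $\xi\in\RR^d$.
We set $\lambda:=\lambda_1-\kappa$.}
\medskip

With $\nu:=\mu_1-\mu_0$, the second order expansion reads
\begin{equation}\label{intro-expansion}
\phi_{s,t}(\mu_1)=\phi_{s,t}(\mu_0)+\nu D_{\mu_0}\phi_{s,t}
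+\tfrac12\,\nu^{\otimes2}D^2_{\mu_0}\phi_{s,t}
+\tfrac16\,\nu^{\otimes3}D^3_{\mu_1,\mu_0}\phi_{s,t}.
\end{equation}
Under $(H)$, the last term is at most $c\,e^{-\lambda(t-s)}\,\WW_1(\mu_0,\mu_1)^3$ on
test functions whose first three derivatives are bounded by one.

The idea of the proof is as follows. Let $D$ be a linear operator that represents the
difference of the two flows exactly, and let $T$ be the linearization along the flow of
$\mu_0$. There is a bilinear product $\star$ such that, once each term is integrated
against the appropriate tensor power of $\nu$,
\[
D=T+D\star D,\qquad\text{and therefore}\qquad
D=T+T\star T+\big[\,T\star(D\star D)+(D\star D)\star D\,\big].
\]
The second identity is (\ref{intro-expansion}), with the remainder in brackets. It then
suffices to show that $\star$ preserves regularity and the decay rate. The rate is
preserved because
\begin{equation}\label{three-exp}
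\int_s^te^{-\lambda(u-s)}\,e^{-\lambda(u-s)}\,e^{-\lambda(t-u)}\,du
\leq\lambda^{-1}e^{-\lambda(t-s)} .
\end{equation}

\subsection{Some basic notation}\label{sec-notation}

We write $|\cdot|$ for the Euclidean norm of vectors and tensors, and
$w_m(x):=(1+|x|)^m$. For a measure $\mu$ and an operator $A$, the functional
$f\mapsto\mu(Af)$ is denoted by $\mu A$. Operators act on vector fields coordinate by
coordinate.

For an integer $n\geq0$ and a real $m\geq0$, let $\Ca^n_m(\RR^q)$ be the Banach space of
$n$ times continuously differentiable functions on $\RR^q$ for which the norm below is
finite. We abbreviate $\Ca^n_m:=\Ca^n_m(\RR^d)$ and also use a seminorm:
\[
\|f\|_{n,m}:=\max_{|a|\leq n}\ \sup\,\frac{|\partial^af|}{w_m},
\qquad
|f|_n:=\max_{1\leq i\leq n}\ \sup|\nabla^if| .
\]
Note that $|f|_n<\infty$ implies $f\in\Ca^n_1$.

For functions $F(z_1,\dots,z_k)$ of $k$ variables in $\RR^d$, we measure each variable
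separately. The space $\Ca^n_{m,k}$ consists of the functions whose partial derivatives
$\partial^aF$ of order at most $n$ in each $z_i$, taken in any order, are continuous and
satisfy
\[
\max_a\ \sup_z\ \frac{|\partial^aF(z)|}{w_m(z_1)\,w_1(z_2)\cdots w_1(z_k)}<\infty .
\]
This quantity is the norm. Thus $\Ca^n_{m,1}=\Ca^n_m$ and
$\Ca^n_{m,k}\subset\Ca^n_{m+k-1}(\RR^{kd})$. We set
$\nabla^{\otimes k}F:=(\nabla_{z_1}\otimes\dots\otimes\nabla_{z_k})F$.

Constants $c,c_n$ depend only on $b$, $d$, $\lambda_1$ and the orders involved, never on
the times or the measures. Constants $C$ may also depend on $m$, on the measures, and on
an upper bound for the times. Time integrals of operators are taken pointwise in the
space variable. All our operators are built from integrals, derivatives, products and
pointwise limits, so they preserve joint Borel measurability in any parameter. We use
this without further comment.

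\section{Statement of the main theorems}\label{sec-theorems}

\subsection{Taylor expansions with remainder}

In both theorems $m,n\geq1$, $s\leq t$, $\mu_0,\mu_1\in P_m(\RR^d)$ and
$\nu=\mu_1-\mu_0$. The operators are given by formulae that do not depend on $m$ or $n$.

\begin{theo}\label{theo-1}
There are bounded linear operators $D_{\mu_1,\mu_0}\phi_{s,t}$ on $\Ca^n_m$ such that
\begin{equation}\label{first-order}
\phi_{s,t}(\mu_1)=\phi_{s,t}(\mu_0)+\nu D_{\mu_1,\mu_0}\phi_{s,t}.
\end{equation}
They form a semigroup, in the sense that for $s\leq u\leq t$
\[
D_{\mu_1,\mu_0}\phi_{s,t}=D_{\mu_1,\mu_0}\phi_{s,u}\circ
D_{\phi_{s,u}(\mu_1),\phi_{s,u}(\mu_0)}\phi_{u,t}.
\]
Under $(H)$ we have
$|D_{\mu_1,\mu_0}\phi_{s,t}(f)|_n\leq c_n\,e^{-\lambda(t-s)}\,|f|_n$, with $c_1=1$.
\end{theo}

This is proved in Section~\ref{sec-tangent}. For the next statement we put
$D^1_{\mu_1,\mu_0}:=D_{\mu_1,\mu_0}$, and we write a single index when the two measures
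coincide, so that $D^j_{\mu_0}:=D^j_{\mu_0,\mu_0}$.

\begin{theo}\label{theo-2}
There are bounded linear operators
$D^k_{\mu_1,\mu_0}\phi_{s,t}:\Ca^{n+k-1}_m\to\Ca^n_{m,k}$, $k\geq2$, such that on
$\Ca^k_m$
\begin{equation}\label{taylor}
\phi_{s,t}(\mu_1)=\phi_{s,t}(\mu_0)
+\sum_{j=1}^{k-1}\frac1{j!}\,\nu^{\otimes j}D^j_{\mu_0}\phi_{s,t}
+\frac1{k!}\,\nu^{\otimes k}D^k_{\mu_1,\mu_0}\phi_{s,t}.
\end{equation}
Under $(H)$ we have
\begin{align}
\sup\big|\nabla^{\otimes k}D^k_{\mu_1,\mu_0}\phi_{s,t}(f)\big|
&\leq c_k\,e^{-\lambda(t-s)}\,|f|_k,\label{kernel-bound}\\
\big|\nu^{\otimes k}D^k_{\mu_1,\mu_0}\phi_{s,t}(f)\big|
&\leq c_k\,e^{-\lambda(t-s)}\,|f|_k\ \WW_1(\mu_0,\mu_1)^k.\label{remainder-bound}
\end{align}
\end{theo}

The cases $k=2,3$ are proved in Section~\ref{sec-second}, and the others in
Section~\ref{sec-higher}.

These statements contain Theorems 2.2, 2.3 and 2.4 of~\cite{AD}, where $\lambda$ is called
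$\lambda_{1,2}$. (All numbers refer to the arXiv version.)
\begin{itemize}
\item Their Theorem 2.2 is Theorem~\ref{theo-1}, for measures in $P_{m\vee2}(\RR^d)$ and
with the estimate for $n=1$.
\item Their Theorem 2.3 gives (\ref{taylor}) and (\ref{kernel-bound}) for $k=2$, with
$m,n\geq0$, measures in $P_{m+2}(\RR^d)$, and an operator from $\Ca^{n+2}_m$ to
$\Ca^n_{m+2}(\RR^{2d})$. It follows from Theorem~\ref{theo-2} with $(m+1,n+1)$ in place
of $(m,n)$.
\item Their Theorem 2.4 gives (\ref{taylor}) for $k=3$, with $m,n\geq1$, measures in
$P_{m+4}(\RR^d)$, and an operator from $\Ca^{n+3}_m$ to $\Ca^n_{m+4}(\RR^{3d})$ that
absorbs the factor $1/6$. Its remainder estimate is (\ref{remainder-bound}) with the
larger distance $\WW_2$ and any rate strictly below $\lambda$.
\end{itemize}
The other results of~\cite{AD}, on Hilbert space tangent processes, Bismut-Elworthy-Li
formulae, almost sure expansions and particle systems, are not revisited here.

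\subsection{Comments on the regularity conditions}

The condition called $(H)$ in~\cite{AD} consists of ours and of a spectral bound on a
block matrix, which we do not use. The rate in Theorem~\ref{theo-1} cannot be improved:
for $b_t(x,y)=-\lambda_1x+\kappa y$, the mean of $\phi_{s,t}(\mu)$ is
$e^{-\lambda(t-s)}$ times the mean of $\mu$.

We never use the ellipticity of the noise, so $W$ may be replaced by $\sigma W$ for any
constant matrix $\sigma$. We do use that $b_t(x,\eta)$ is linear in $\eta$, since this
makes the equation for the difference of two flows exactly quadratic.

\subsection{Comparisons with existing literature}

The closest work is~\cite{AD}, and three of our ingredients come from it. They are the
Dyson-Phillips series for the first order operator (Section 3.6 and Theorem 4.5 there),
the quadratic equation (Lemma 5.2), and the coupling formula that turns mixed gradient
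bounds into Wasserstein bounds (Remark 5.3). All three are proved again below. We derive
the quadratic equation from a pathwise Alekseev-Gr\"obner formula~\cite{Al,Gr}, without
generators.

The two proofs differ in how they go beyond that equation. In~\cite{AD}, the operator
$(D_{\mu_1,\mu_0}\phi_{s,t})^{\otimes2}$ is expanded with respect to $\mu_1$. This
requires telescoping the products of measures in a double Dyson-Phillips series, and then
estimating each of the resulting tensor kernels and their gradients (Lemma 5.5 there and
a large part of the appendix). We omit that step entirely. We never compare the operators
attached to different measures. We compare only their integrals against powers of $\nu$,
and the quadratic equation already does so. Lemma~\ref{lem-product} then replaces all the
tensor estimates.

Derivatives of nonlinear semigroups with respect to the initial measure are studied
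through linearized equations by Kolokoltsov~\cite[Chapter 8]{Ko} and by Mischler, Mouhot
and Wennberg~\cite{MMW}. Tse~\cite{Ts} treats all orders, on the torus and in finite
time, by successive linearizations. Long time estimates are obtained by Delarue and
Tse~\cite{DT} on the torus, and by Bernou and Duerinckx~\cite{BD} on the whole space.
Arnese and Lacker~\cite{AL} and Bourguin and Spiliopoulos~\cite{BS} differentiate the
stochastic flow repeatedly in the measure variable, under dissipativity conditions.
Several of these works allow drifts that are nonlinear in the measure, which we do not.
In our setting, the algebraic argument removes the need to prove that each derivative
exists and is regular enough to be differentiated again.

Iterating a quadratic Duhamel formula is an old idea. It gives the Wild sums of kinetic
theory~\cite{Wi,MK} and the power series of Bejenaru and Tao~\cite{BT}, whose recursion
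is the one for $T_k$ in (\ref{recursion}). Chan-ashing and Cormier~\cite{CC} use a
splitting into linear and quadratic parts near McKean-Vlasov equilibria. What we add is a
class of operators, stable under the product, in which a finite iteration gives the
kernels, their regularity and their decay together.

\section{Some preliminary results}\label{sec-prelim}

\subsection{Variational equations}

From now on we fix $s\geq0$, $m\geq1$ and $\mu_0,\mu_1\in P_m(\RR^d)$. The letter $p$
stands for either $1$ or $m$. For $s\leq u\leq t$ and $i\in\{0,1\}$ we set
\[
\mu^i_t:=\phi_{s,t}(\mu_i),\qquad \nu_t:=\mu^1_t-\mu^0_t,\qquad
X_{u,t}:=X^{\mu^0_u}_{u,t},\qquad P_{u,t}f(x):=\EE\,f(X_{u,t}(x)).
\]
Thus $X$ is the flow of an ordinary diffusion with drift $b_t(\cdot,\mu^0_t)$, and $P$ is
its Markov semigroup. The drift has linear growth, so Gronwall's lemma gives
$w_1(X_{u,t}(x))\leq C\,w_1(x)\,(1+\sup_{u\leq r\leq t}|W_r-W_u|)$. The same holds for
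the flow of $\mu_1$. Hence
\begin{equation}\label{moments}
P_{u,t}w_p\leq C\,w_p\qquad\text{and}\qquad\mu^i_t(w_p)\leq C .
\end{equation}

\begin{lem}\label{lem-P}
For every $n\geq1$ we have $\|P_{u,t}f\|_{n,p}\leq C\|f\|_{n,p}$. Under $(H)$ we have
$|P_{u,t}f|_n\leq c_n\,e^{-\lambda_1(t-u)}|f|_n$, with $c_1=1$.
\end{lem}

\subsection{An interpolation formula}

We centre the drift in its second variable by setting $h_t(x,y):=b_t(x,y)-b_t(x,0)$, so
that $|h_t(x,y)|\leq\kappa|y|$. Since $\nu_t$ has zero mass, the drifts of the two flows
differ by the bounded vector field
\[
v_t(x):=b_t(x,\mu^1_t)-b_t(x,\mu^0_t)=\nu_t\big(h_t(x,\cdot)\big).
\]

\begin{lem}\label{lem-AG}
For every $f\in\Ca^1_m$,
\begin{equation}\label{AG}
\nu_t(f)=\nu(P_{s,t}f)+\int_s^t\mu^1_u\big(v_u\cdot\nabla P_{u,t}f\big)\,du .
\end{equation}
\end{lem}

Both lemmas are proved in the appendix.

\section{Tangent semigroups}\label{sec-tangent}

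\subsection{Dyson-Phillips expansions}

For $i\in\{0,1\}$ and $g\in\Ca^1_p$, let
\[
G^i_ug(y):=\int\mu^i_u(dx)\ h_u(x,y)\cdot\nabla g(x).
\]
This function is smooth and vanishes at the origin. For every $n\geq1$,
\begin{equation}\label{G-bound}
|G^i_ug|_n\leq c_n\,\kappa\ \mu^i_u(|\nabla g|),\qquad\text{with }c_1=1 .
\end{equation}
Indeed, the derivatives fall on $h_u$ and are bounded. If $\kappa>0$ we may factor
$\kappa$ out of the constant, and if $\kappa=0$ then $h=0$. By (\ref{moments}), it follows
that $\|G^i_ug\|_{n,p}\leq C\|g\|_{1,p}$. We define
\begin{equation}\label{dyson}
K^i_{u,t}:=P_{u,t}+\sum_{j\geq1}\ \int_{u\leq u_1\leq\dots\leq u_j\leq t}
P_{u,u_1}G^i_{u_1}P_{u_1,u_2}\cdots G^i_{u_j}P_{u_j,t}\ du_1\cdots du_j .
\end{equation}

\begin{prop}\label{prop-K}
For every $n\geq1$, the series converges in the operator norm of $\Ca^n_p$, and its sum
has norm at most $C$. We have $K^i_{u,t}=K^i_{u,r}K^i_{r,t}$ for $u\leq r\leq t$, and
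\begin{equation}\label{volterra}
K^i_{u,t}=P_{u,t}+\int_u^tP_{u,r}\,G^i_r\,K^i_{r,t}\,dr .
\end{equation}
Under $(H)$ we have $|K^i_{u,t}f|_n\leq c_n\,e^{-\lambda(t-u)}|f|_n$, with $c_1=1$.
\end{prop}

\begin{proof}
The $j$-th simplex has volume $(t-u)^j/j!$, and the integrand has norm at most
$C^{2j+1}$. This gives the convergence and the bound. The operators $P$ and $G^i$
integrate a function or its gradient against a kernel, so they commute with the time
integrals. Isolating $u_1$ gives (\ref{volterra}). For the semigroup property, split each
simplex according to the number of times $u_l$ below $r$, and factor at $r$ the operator
$P$ whose time interval contains $r$. The result is the product of the two series.

Under $(H)$, apply Lemma~\ref{lem-P} and (\ref{G-bound}) at order $n$ to the leftmost
factors $P_{u,u_1}G^i_{u_1}$, and at order one to all the others. The $j$-th integrand,
applied to $f$, then has seminorm $|\cdot|_n$ at most
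$c_n\,\kappa^je^{-\lambda_1(t-u)}|f|_1$, with $c_1=1$. Summing over $j$ produces the
factor $e^{\kappa(t-u)}$.
\end{proof}

\subsection{A first order expansion}

\begin{prop}\label{prop-identity}
For $i\in\{0,1\}$ and $f\in\Ca^1_m$,
\begin{equation}\label{identity}
\nu_t(f)=\nu(K^i_{s,t}f)
+\int_s^t(\mu^1_u-\mu^i_u)\big(v_u\cdot\nabla K^i_{u,t}f\big)\,du .
\end{equation}
\end{prop}

\begin{proof}
Put $g_r:=K^i_{r,t}f$. Write (\ref{AG}) at time $r$ for the function $G^i_rg_r$, integrate
over $r\in[s,t]$, and add (\ref{AG}) at time $t$ for $f$. By Fubini's theorem and
(\ref{volterra}),
\[
\nu_t(f)+\int_s^t\nu_r(G^i_rg_r)\,dr
=\nu(g_s)+\int_s^t\mu^1_u(v_u\cdot\nabla g_u)\,du .
\]
Finally, $\nu_r(G^i_rg_r)=\mu^i_r(v_r\cdot\nabla g_r)$ by the definitions of $G^i$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-1}]
Set $D_{\mu_1,\mu_0}\phi_{s,t}:=K^1_{s,t}$. The semigroup property of $\phi$ shows that
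$K^1_{u,t}=D_{\mu^1_u,\mu^0_u}\phi_{u,t}$. For $i=1$ the integral in (\ref{identity})
vanishes, which gives (\ref{first-order}). The other claims are in
Proposition~\ref{prop-K}.
\end{proof}

For $i=0$ we have $K^0_{s,t}=D_{\mu_0}\phi_{s,t}$, and (\ref{identity}) is the quadratic
equation
\begin{equation}\label{quadratic}
\nu_t(f)=\nu(K^0_{s,t}f)+\int_s^t\nu_u\big(v_u\cdot\nabla K^0_{u,t}f\big)\,du,
\qquad v_u(x)=\nu_u\big(h_u(x,\cdot)\big).
\end{equation}

\section{Taylor expansions}\label{sec-taylor}

\subsection{A product of operators}

\begin{defi}\label{def-degree}
A family $A=(A_t)_{t\geq s}$ of linear operators, measurable in the sense of
Section~\ref{sec-notation}, has degree $k\geq1$ if
\begin{enumerate}
\item[(a)] for all $n\geq1$ and $p\in\{1,m\}$, $A_t$ maps $\Ca^{n+k-1}_p$ into
$\Ca^n_{p,k}$ with norm at most $C$;
\item[(b)] under $(H)$, $\ \sup|\nabla^{\otimes k}A_tf|\leq c\,e^{-\lambda(t-s)}|f|_k$.
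\end{enumerate}
We then write $\av{A}_t(f):=\nu^{\otimes k}(A_tf)$ for $f\in\Ca^k_m$.
\end{defi}

By Proposition~\ref{prop-K}, the families $D_t:=K^1_{s,t}$ and $T_t:=K^0_{s,t}$ have
degree one. For $A$ of degree $k$ and $B$ of degree $l$, and for $z\in(\RR^d)^k$ and
$z'\in(\RR^d)^l$, we define
\begin{equation}\label{star}
(A\star B)_tf(z,z'):=\int_s^tA_u\big(V_u(\cdot,z')\cdot\nabla K^0_{u,t}f\big)(z)\,du,
\qquad V_u(x,z'):=B_u\big(h_u(x,\cdot)\big)(z').
\end{equation}
The product $\star$ depends on $\mu_0$ but not on $\mu_1$.

\begin{lem}\label{lem-product}
The family $A\star B$ has degree $k+l$, and for $f\in\Ca^{k+l}_m$
\begin{equation}\label{star-average}
\av{A\star B}_t(f)=\int_s^t\av{A}_u\big(v^B_u\cdot\nabla K^0_{u,t}f\big)\,du,
\qquad v^B_u(x):=\av{B}_u\big(h_u(x,\cdot)\big).
\end{equation}
\end{lem}

\begin{proof}
We use the following observation twice. Suppose that the derivatives
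$\partial^a_\theta\partial^{a'}_xF(\theta,x)$ are continuous for all $a$ and all
$|a'|\leq N$, and that each norm $\|\partial^a_\theta F(\theta,\cdot)\|_{N,p}$ is locally
bounded in $\theta$. By Taylor's formula, $\theta\mapsto F(\theta,\cdot)$ is then a smooth
map with values in $\Ca^N_p$. A bounded operator on $\Ca^N_p$ therefore commutes with
derivatives in $\theta$ and with Bochner integrals in $\theta$.

\smallskip
\emph{The field $V$.} For every multi-index $a$, including $a=0$, the function
$\partial^a_xh_u(x,\cdot)$ vanishes at the origin, and its derivatives of order at least
one are bounded uniformly in $(u,x)$. So for every $N$, its norm $\|\cdot\|_{N,1}$ and its
seminorm $|\cdot|_N$ are at most $c$. By the observation, $V_u$ is smooth and
$\partial^a_xV_u(x,\cdot)=B_u(\partial^a_xh_u(x,\cdot))$. Properties (a) and (b) of $B$
give, for all $a$ and $a'$,
\begin{equation}\label{V-bounds}
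|\partial^a_x\partial^{a'}_{z'}V_u|\leq C\,w_1(z'_1)\cdots w_1(z'_l)
\qquad\text{and, under $(H)$,}\qquad
|\partial^a_x\nabla^{\otimes l}_{z'}V_u|\leq c\,e^{-\lambda(u-s)} .
\end{equation}

\emph{Regularity.} Let $f\in\Ca^{n+k+l-1}_p\subset\Ca^{n+k}_p$, and put
$F_u(z',x):=V_u(x,z')\cdot\nabla K^0_{u,t}f(x)$. The Leibniz rule,
Proposition~\ref{prop-K} and the first bound in (\ref{V-bounds}) give
\begin{equation}\label{F-bound}
\|\partial^{a'}_{z'}F_u(z',\cdot)\|_{n+k-1,p}
\leq C\,w_1(z'_1)\cdots w_1(z'_l)\,\|f\|_{n+k,p}.
\end{equation}
By the observation, $A_u$ commutes with derivatives in $z'$ and with integration against
$\nu^{\otimes l}(dz')$. The second fact and Fubini's theorem give (\ref{star-average}).
The first fact and dominated convergence give
\begin{equation}\label{derivatives}
\partial^a_z\partial^{a'}_{z'}(A\star B)_tf(z,z')
=\int_s^t\partial^a_zA_u\big(\partial^{a'}_{z'}F_u(z',\cdot)\big)(z)\,du
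\end{equation}
whenever $a$ has order at most $n$ in each $z_i$, and these derivatives are continuous.
Property (a) for $A\star B$ now follows from (\ref{F-bound}) and property (a) of $A$.

\smallskip
\emph{Decay.} Assume $(H)$ and $|f|_{k+l}<\infty$. The Leibniz rule, the second bound in
(\ref{V-bounds}) and Proposition~\ref{prop-K} give
\[
\big|\nabla^{\otimes l}_{z'}F_u(z',\cdot)\big|_k
\leq c\,e^{-\lambda(u-s)}\,|K^0_{u,t}f|_{k+1}
\leq c\,e^{-\lambda(u-s)}\,e^{-\lambda(t-u)}\,|f|_{k+l}.
\]
Insert this in (\ref{derivatives}), with $n=p=1$. Property (b) of $A$ contributes one more
factor $e^{-\lambda(u-s)}$, and (\ref{three-exp}) gives property (b) for $A\star B$.
\end{proof}

\subsection{Second order analysis}\label{sec-second}

Formula (\ref{star-average}) shows that $\av{A\star B}$ depends only on $\av{A}$ and
$\av{B}$, and does so bilinearly. We may therefore substitute in either factor any linear
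identity between such functionals. When $f\in\Ca^{j+1}_m$, the left factor is evaluated on
$\Ca^j_m$, because $v^B_u$ and all its derivatives are bounded. The right factor is
evaluated on the functions $h_u(x,\cdot)$, which belong to every $\Ca^N_m$.

\begin{proof}[Proof of Theorem~\ref{theo-2} for $k=2,3$]
By (\ref{first-order}) we have $\av{D}_t=\nu_t$, and hence $v^D=v$. So the quadratic
equation (\ref{quadratic}) says that
\begin{equation}\label{key}
\av{D}=\av{T}+\av{D\star D}\qquad\text{on }\Ca^2_m .
\end{equation}
Substitute (\ref{key}) in the left factor of $D\star D$, and then in the right factor of
$T\star D$. On $\Ca^3_m$ this gives
\begin{equation}\label{key-3}
\av{D}=\av{T}+\av{T\star T}+\av{T\star(D\star D)+(D\star D)\star D}.
\end{equation}
Define
\[
D^2_{\mu_1,\mu_0}\phi_{s,t}:=2\,(D\star D)_t,\qquad
D^3_{\mu_1,\mu_0}\phi_{s,t}:=6\,\big(T\star(D\star D)+(D\star D)\star D\big)_t .
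\]
Replacing $\mu_1$ by $\mu_0$ turns $D$ into $T$, so
$D^2_{\mu_0}\phi_{s,t}=2\,(T\star T)_t$. Thus (\ref{key}) and (\ref{key-3}) are the
expansions (\ref{taylor}) for $k=2$ and $k=3$. By Lemma~\ref{lem-product}, the two
families just defined have degrees two and three. This gives their mapping properties and
(\ref{kernel-bound}).

It remains to deduce (\ref{remainder-bound}), which we do for any $k$. Take independent
copies $(Y^j_0,Y^j_1)$, $1\leq j\leq k$, of a coupling of $\mu_0$ and $\mu_1$, and let
$Y^j_\epsilon:=(1-\epsilon)Y^j_0+\epsilon Y^j_1$. For $F\in\Ca^1_{1,k}$, the fundamental
theorem of calculus in each variable gives
\[
|\nu^{\otimes k}(F)|=\Big|\,\EE\int_{[0,1]^k}
\partial_{\epsilon_1}\cdots\partial_{\epsilon_k}
F(Y^1_{\epsilon_1},\dots,Y^k_{\epsilon_k})\,d\epsilon\,\Big|
\leq\sup|\nabla^{\otimes k}F|\ \big(\EE|Y^1_1-Y^1_0|\big)^k .
\]
Take the infimum over couplings and use (\ref{kernel-bound}).
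\end{proof}

\begin{rmk}
The construction in~\cite{AD} uses $b$ where we use $h$, and symmetrizes the second order
kernel. Using $b$ adds a constant to $D_tf$, and adds functions of a single variable to
$(D\star D)_tf$. These terms are annihilated by $\nu^{\otimes k}$ and by
$\nabla^{\otimes k}$, for $k=1$ and $k=2$ respectively, and $\nu^{\otimes2}$ is symmetric.
So our expansions agree with theirs term by term. Centring is what makes a moment of
order $m$ sufficient.
\end{rmk}

\subsection{Higher order analysis}\label{sec-higher}

\begin{proof}[Proof of Theorem~\ref{theo-2} for $k\geq4$]
Let $T_1:=T$ and $R_1:=D$, and for $k\geq2$ let
\begin{equation}\label{recursion}
T_k:=\sum_{i=1}^{k-1}T_i\star T_{k-i},\qquad
R_k:=R_{k-1}\star D+\sum_{i=1}^{k-2}T_i\star R_{k-i}.
\end{equation}
Both families have degree $k$ by Lemma~\ref{lem-product}. By induction, $R_k$ becomes
$T_k$ when $\mu_1$ is replaced by $\mu_0$. Set
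$D^k_{\mu_1,\mu_0}\phi_{s,t}:=k!\,(R_k)_t$, which agrees with the definitions above for
$k\leq3$. The mapping properties and the estimates follow as before. The expansion
(\ref{taylor}) is the identity
\[
\av{D}=\av{T_1}+\dots+\av{T_{k-1}}+\av{R_k}\qquad\text{on }\Ca^k_m ,
\]
which we prove by induction. Substitute the identity of order $k-1$ in the left factor of
$D\star D$. Then substitute the identity of order $k-i$ in the right factor of each
$T_i\star D$. This gives
\[
\av{D\star D}=\av{R_{k-1}\star D}+\sum_{i=1}^{k-2}\av{T_i\star D}
=\av{R_k}+\sum_{i+j<k}\av{T_i\star T_j}
=\av{R_k}+\sum_{l=2}^{k-1}\av{T_l},
\]
and (\ref{key}) completes the induction.
\end{proof}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem-P}}

For a fixed Brownian path, $X_{u,t}(x)-W_t$ solves an ordinary differential equation that
is smooth in space, so $X_{u,t}$ is smooth. Let $J_t$ be a derivative of $X_{u,t}$ of
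order $k\geq1$ along unit vectors. Then $\partial_tJ_t=M_tJ_t+S_t$, where $M_t$ is the
Jacobian matrix of $b_t(\cdot,\mu^0_t)$ at $X_{u,t}(x)$. For $k=1$ we have $|J_u|=1$ and
$S=0$. For $k\geq2$ we have $J_u=0$, and $S_t$ is a finite sum of products of a bounded
derivative of the drift with at least two derivatives of $X_{u,t}$ of lower order.
Induction and Gronwall's lemma give $|J_t|\leq C$. Under $(H)$ we have
$\xi\cdot M_t\xi\leq-\lambda_1|\xi|^2$, so
\[
|J_t|\leq e^{-\lambda_1(t-u)}|J_u|+\int_u^te^{-\lambda_1(t-r)}|S_r|\,dr .
\]
For $k=1$ this is $|J_t|\leq e^{-\lambda_1(t-u)}$. For $k\geq2$, induction gives
$|S_r|\leq c\,e^{-2\lambda_1(r-u)}$, and so $|J_t|\leq c\,e^{-\lambda_1(t-u)}$.

By the chain rule, each term of $\nabla^k(f\circ X_{u,t})$ is the product of one factor
$(\nabla^jf)(X_{u,t})$, $1\leq j\leq k$, with at least one derivative of the flow. Taking
expectations and using (\ref{moments}) proves both claims. \qed

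\subsection*{Proof of Lemma~\ref{lem-AG}}

Let $Y$ have law $\mu_1$ and be independent of $W$. Put $Z_u:=X^{\mu_1}_{s,u}(Y)$ and
$\Gamma(u):=X_{u,t}(Z_u)$. For $s\leq r<u\leq t$, the flow property gives
\[
\Gamma(u)-\Gamma(r)=X_{u,t}(Z_u)-X_{u,t}\big(X_{r,u}(Z_r)\big).
\]
The paths $Z$ and $X_{r,\cdot}(Z_r)$ agree at time $r$ and have the same noise. Their
drifts are Lipschitz and differ by the bounded field $v$. By Gronwall's lemma, their
difference at time $u$ is $O(u-r)$. Inserting this bound in their equations gives
\[
Z_u-X_{r,u}(Z_r)=\int_r^uv_\tau(Z_\tau)\,d\tau+O\big((u-r)^2\big).
\]
Hence $\Gamma$ is Lipschitz. Letting $r\uparrow u$ shows that, for almost every $u$, its
derivative is the derivative of $X_{u,t}$ at $Z_u$ in the direction $v_u(Z_u)$. Therefore
\[
f(Z_t)-f(X_{s,t}(Y))=\int_s^tv_u(Z_u)\cdot\nabla(f\circ X_{u,t})(Z_u)\,du .
\]
The map $X_{u,t}$ is independent of $Z_u$, which has law $\mu^1_u$. The integrand is at
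most $C\,\|f\|_{1,m}\,w_m(X_{u,t}(Z_u))$, so (\ref{moments}) allows us to take
expectations. We obtain
\[
\mu^1_t(f)-\mu_1(P_{s,t}f)=\int_s^t\mu^1_u\big(v_u\cdot\nabla P_{u,t}f\big)\,du .
\]
Since $\mu^0_t(f)=\mu_0(P_{s,t}f)$, this is (\ref{AG}). \qed

\begin{thebibliography}{99}

\bibitem{Al} V.~M. Alekseev. An estimate for the perturbations of the solutions of
ordinary differential equations. \emph{Vestnik Moskov. Univ. Ser. I Mat. Meh.}, no.~2
(1961), 28--36.

\bibitem{AD} M. Arnaudon and P. Del Moral. A second order analysis of McKean-Vlasov
semigroups. \emph{Ann. Appl. Probab.} 30 (2020), 2613--2664. arXiv:1906.05140.

\bibitem{AL} M. Arnese and D. Lacker. Sharp propagation of chaos for mean field Langevin
dynamics, control, and games. arXiv:2603.10988 (2026).

\bibitem{BT} I. Bejenaru and T. Tao. Sharp well-posedness and ill-posedness results for a
quadratic non-linear Schr\"odinger equation. \emph{J. Funct. Anal.} 233 (2006), 228--259.

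\bibitem{BD} A. Bernou and M. Duerinckx. Uniform-in-time estimates on corrections to mean
field for interacting Brownian particles. arXiv:2405.19306 (2024).

\bibitem{BS} S. Bourguin and K. Spiliopoulos. Uniform-in-time quantitative fluctuations
of large scale interacting particle systems. arXiv:2605.03057 (2026).

\bibitem{CC} S. Chan-ashing and Q. Cormier. Metastable confinement of particle systems
near linearly stable McKean-Vlasov equilibria. arXiv:2610.13655 (2026).

\bibitem{DT} F. Delarue and A. Tse. Uniform in time weak propagation of chaos on the
torus. arXiv:2104.14973 (2021).

\bibitem{Gr} W. Gr\"obner. \emph{Die Lie-Reihen und ihre Anwendungen}. VEB Deutscher
Verlag der Wissenschaften, Berlin, 1960.

\bibitem{Ko} V.~N. Kolokoltsov. \emph{Nonlinear Markov Processes and Kinetic Equations}.
Cambridge University Press, 2010.

\bibitem{MK} H.~P. McKean. Speed of approach to equilibrium for Kac's caricature of a
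Maxwellian gas. \emph{Arch. Rational Mech. Anal.} 21 (1966), 343--367.

\bibitem{MMW} S. Mischler, C. Mouhot and B. Wennberg. A new approach to quantitative
propagation of chaos for drift, diffusion and jump processes. \emph{Probab. Theory Related
Fields} 161 (2015), 1--59.

\bibitem{Ts} A. Tse. Higher order regularity of nonlinear Fokker-Planck PDEs with respect
to the measure component. \emph{J. Math. Pures Appl.} 150 (2021), 134--180.
arXiv:1906.09839.

\bibitem{Wi} E. Wild. On Boltzmann's equation in the kinetic theory of gases.
\emph{Proc. Cambridge Philos. Soc.} 47 (1951), 602--609.

\end{thebibliography}

\end{document}
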